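# Sharp validity criteria for the stochastic total quasi-steady-state approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The stochastic total quasi-steady-state approximation (tQSSA) deletes the fast reactions of a network and simulates the slow ones with reduced rate laws. We compare it with the full model in total variation, on the complete record of the times and types of all slow reactions.

For every mass-action network satisfying Tikhonov's stability condition at positive concentrations, we prove a non-asymptotic error bound that grows only as the square root of time. With volume $n$ and time-scale ratio $\varepsilon$, the classical tQSSA is generically valid in this sense if and only if $n\varepsilon^2\to0$. Rate laws taken from the slow manifold remove this restriction. If the fast system is globally stable, the reduction also gives every rare event its correct exponential rate.

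For the Michaelis–Menten reaction we prove an explicit bound for all copy numbers, all rate constants and all times. We also determine exactly when the reduction is valid uniformly in the binding rate.

## 1. The problem and previous results

Using quasi-steady-state rate laws as propensities in Gillespie's algorithm is standard practice [7, 8]. It can fail even when the deterministic reduction is accurate [9–11]. The best rigorous results I know of are the following.

- Ganguly and KhudaBukhsh [1] prove a law of large numbers and a central limit theorem for the tQSSA. They treat the Michaelis–Menten network with $\varepsilon=1/n$ on a fixed time interval. Their stated motives are the accuracy of simulation and of statistical inference.
- Kang, Kurtz and Popovic [2] prove general limit theorems under averaging and Poisson-equation hypotheses that must be verified for each model. Enger and Pfaffelhuber [3] treat first-order fast subsystems. Popovic [4] obtains large deviations under ergodicity, Lyapunov and comparison-principle hypotheses.
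- Entropy estimates for coarse-graining are known for finite chains [5] and, on path space, for certain diffusions [6].
- Eilertsen and Stroberg [12] give a criterion for first-order networks through the linear noise approximation. Writing in August 2026, they note that no theorem says when the heuristic reduction reliably approximates even the first two moments.

None of these results bounds the distance between the laws of the full and reduced reaction records uniformly in the system size. We prove such bounds and find the thresholds at which the reduction fails.

Our method is to condition on the slow reactions and estimate the resulting filter. The filtering description of a subnetwork is known [13, 15]. The uniform estimates and their consequences are new.

Throughout, $\|P-Q\|=\sup_B|P(B)-Q(B)|$.

## 2. Results

### 2.1 General networks

Consider a finite mass-action network. Species that are never reactants may be omitted. Reaction $j$ has net change $\nu_j$ and rate $\lambda_j(z)=\kappa_jz^{\alpha_j}$, with $\kappa_j>0$. Put
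$$\lambda_j^n(z)=\kappa_j\prod_i\prod_{0\le q<\alpha_{ji}}(z_i-q/n)_+ .$$
The concentration process $Z$ jumps by $\nu_j/n$ at rate $n\lambda^n_j(Z)$ if $j$ is *slow*, and at rate $n\lambda_j^n(Z)/\varepsilon$ if $j$ is *fast*.

Choose linear coordinates $z=(y,u)$, where the *totals* $y$ form a basis of the linear quantities conserved by the fast reactions. Index the slow reactions by $r$ and write $\nu_r=(\zeta_r,\chi_r)$. The rate equations are
$$\dot y=f(z),\qquad \dot u=\varepsilon^{-1}b(z)+g(z),$$
where $f=\sum_r\zeta_r\lambda_r$, $g=\sum_r\chi_r\lambda_r$, and $b$ comes from the fast reactions. We assume the usual hypothesis of the deterministic theory.

**(T)** On a neighbourhood of a compact set $D$ there is a smooth function $m$ such that all concentrations are positive at $(y,m(y))$, $b(y,m(y))=0$, and every eigenvalue of $J(y)=\partial_ub(y,m(y))$ has negative real part.

By Fenichel's theorem [14], for small $\varepsilon$ and $y$ near $D$ there is a function $h_\varepsilon(y)$ with $h_0=m$ and
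$$b+\varepsilon g-\varepsilon\,Dh_\varepsilon(y)\,f=0\quad\text{at }(y,h_\varepsilon(y)).\tag{1}$$
It can be chosen $C^s$ jointly in $(y,\varepsilon)$ for any fixed $s\ge2$. Define the *slow-manifold rate law*
$$A_r^\varepsilon(y)=\lambda_r(y,h_\varepsilon(y)).$$

Given any measurable rate law $a=(a_r)$, the *reduced chain* fires reaction $r$ at rate $na_r(Y)$ and then moves $Y$ by $\zeta_r/n$. The classical tQSSA is $a=A^0$. The deterministic error of $a$ is
$$\delta=\max_r\sup_D|a_r-A_r^\varepsilon|.$$

In either model let $N_r(t)$ count the firings of $r$, so that the totals are $Y_t=y_0+n^{-1}\sum_r\zeta_rN_r(t)$. Let $\tau=T\wedge\inf\{t:Y_t\notin D\}$. The *record* is the process $(N_r(t\wedge\tau))_{r,\,t\le T}$. Its law is $P$ in the full model and $Q$ in the reduced chain.

**Theorem 1 (error bound).** Assume (T) and fix $L\ge1$. There are $C,c,\varepsilon_0>0$ with the following property. If $n\ge1$, $\varepsilon\le\varepsilon_0$, $T\ge1$, $L^{-1}\le a_r\le L$ on $D$, $y_0\in D$, and $|u_0-h_\varepsilon(y_0)|\le Ln^{-1/2}$, then
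$$\|P-Q\|\le C\sqrt{T\left(n\delta^2+\varepsilon+n^{-1}\right)}+CT\varepsilon^{-1}e^{-cn}.$$

Other initial states are covered after the initial layer; see the end of Section 3.

The classical tQSSA has $\delta=O(\varepsilon)$. In the scaling of [1] the bound is therefore $C\sqrt{T/n}$, which is small for all $T=o(n)$. No stability of the slow dynamics is assumed, so oscillators, bifurcation points and chaotic systems are included.

The slow-manifold rate law has $\delta=0$. Its Taylor polynomial of degree $l$ in $\varepsilon$, computed recursively from (1), has $\delta=O(\varepsilon^{l+1})$.

Whenever the bound tends to zero, every weak limit theorem for the reduced record holds for the full network. In particular, Kurtz's single-scale law of large numbers and central limit theorem [16, Ch. 11] transfer. So do the limit distribution of any estimator and the asymptotic level and power of any test computed from the record.

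In the next two theorems the hypotheses of Theorem 1 hold, $T$ and $L$ are fixed, and
$$n\to\infty,\qquad\varepsilon\to0,\qquad\log(1/\varepsilon)=o(n).\tag{2}$$

**Theorem 2 (exact threshold).** Suppose $y_0\to\bar y(0)$, and the solution of $\dot{\bar y}=f(\bar y,m(\bar y))$ stays in the interior of $D$ on $[0,T]$. Suppose that, uniformly on $D$,
$$a=A^\varepsilon+\delta_n(e+o(1)),$$
where $e$ is continuous, $0<\delta_n\to0$, and $\sqrt n\,\delta_n\to\theta\in[0,\infty]$. Assume
$$I=\int_0^T\sum_r\frac{e_r(\bar y(t))^2}{A^0_r(\bar y(t))}\,dt>0.$$
Then, with $\Phi$ the standard normal distribution function,
$$\|P-Q\|\to2\Phi\big(\theta\sqrt I/2\big)-1.$$

For the classical tQSSA, (1) gives $\delta_n=\varepsilon$ and $e_r=-\partial_u\lambda_r\,J^{-1}(Dm\,f-g)$. Unless $e$ vanishes along $\bar y$, **the distance tends to 0 if and only if $n\varepsilon^2\to0$, and it tends to 1 if $n\varepsilon^2\to\infty$.**

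For Michaelis–Menten, let $u$ be the complex and let $m'\in(0,1)$ be the derivative of $m$ with respect to total substrate. Then $e=\kappa_2^2m(1-m')/|J|$. If the rate law uses the Michaelis constant in place of the dissociation constant, then $e=-\kappa_2^2mm'/|J|$. Neither vanishes, so both versions have this threshold.

For rare events we use a global hypothesis.

**(G)** The set $\mathcal K$ of nonnegative states with $y\in D$ is compact, and every solution of $\dot u=b(y,u)$ starting in $\mathcal K$ converges to $m(y)$.

**Theorem 3 (rare events).** Assume also (G) and $\delta\to0$. For all $\gamma,\Lambda>0$, all sufficiently large $n$, and every event $B$ of the record,
$$P(B)\le e^{\gamma n}Q(B)+e^{-\Lambda n},\qquad Q(B)\le e^{\gamma n}P(B)+e^{-\Lambda n}.$$

Thus the two models satisfy the same large deviation principles at speed $n$, even when $\|P-Q\|\to1$.

The hypotheses can often be read off the reaction diagram.

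**Proposition.** Let $D$ be any compact set of totals of positive states, and let the slow reactions be arbitrary.

1. If the fast subnetwork is complex balanced, (T) holds.
2. Suppose the fast reactions are bindings $X_i+X_j\rightleftharpoons C_l$, where the $C_l$ are distinct and are not among the $X_i$. Then (T) and (G) hold for all rate constants.

Part 2 includes competitive inhibition, multisite phosphorylation, kinase cascades and sequestration oscillators.

*Proof.* (1) By Horn and Jackson [17], each positive fast compatibility class has a unique equilibrium $z^*$, and it is complex balanced. Let $w\neq0$ lie in the span of the fast $\nu_j$, and put $x_i=w_i/z_i^*$ in species coordinates. Complex balance gives
$$x\cdot Jw=\sum_{j\text{ fast}}\lambda_j(z^*)(\alpha_j\cdot x)(\nu_j\cdot x)=-\tfrac12\sum_{j\text{ fast}}\lambda_j(z^*)(\nu_j\cdot x)^2.$$
This is negative, because $x\cdot w>0$ forces some $\nu_j\cdot x\neq0$. Hence $J$ is stable, and $m$ is smooth by the implicit function theorem.

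(2) The fast subnetwork is detailed balanced, and the totals bound all concentrations. Each $X_i$ is present or is released by a complex that is present. So every fast solution in $\mathcal K$ is positive at positive times. The free energy $\sum_i z_i(\log(z_i/z_i^*)-1)$ is continuous on the closed class and strictly decreases along nonconstant positive solutions [17]. LaSalle's principle gives (G). ∎

### 2.2 Michaelis–Menten at all copy numbers

Consider $S+E\rightleftharpoons C\to E+\text{product}$, with $N\ge1$ substrate molecules and $M\ge1$ enzyme molecules. Let $V=S+C$. Binding, unbinding and catalysis occur at rates
$$k_1(V-C)(M-C),\qquad k_{-1}C,\qquad k_2C.$$
Put
$$k=k_{-1}+k_2,\qquad p=k_2/k,\qquad K=k_{-1}/k_1,\qquad K_M=k/k_1.$$
The binding equilibrium at $V=v$ is $\pi_{v,M}(c)\propto\binom vc\binom Mc c!\,K^{-c}$. Let $m_v$ be its mean.

Let $P$ be the joint law of all $N$ product formation times, starting from $V=N$ and $C\sim\pi_{N,M}$. Let $Q$ be their law in the death chain $v\to v-1$ with rates $k_2m_v$. This chain is the finite-copy form of the tQSSA, also called the slow-scale algorithm [8].

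**Theorem 4.** For all $N,M$ and all positive rate constants,
$$\|P-Q\|^2\le4Np^2+\frac{Np}{2M}.\tag{3}$$
Moreover, along any sequence of parameters $(N,M,k_{-1},k_2)$,
$$\sup_{k_1>0}\|P-Q\|\to0\quad\Longleftrightarrow\quad Np^2\to0\ \text{ and }\ Np/M\to0.$$

Using $K_M$ in the reduced chain adds at most $p\sqrt N$ to the bound on $\|P-Q\|$. Starting from $C=0$ adds at most $\sqrt{pM/2}$.

**Scope.** Theorems 1–3 concern species whose abundances are of order $n$. Low copy numbers and substrate depletion are treated only in Theorem 4. I do not claim that the terms $\varepsilon+n^{-1}$ in Theorem 1 are optimal.

## 3. Proof of Theorem 1

We may assume $n$ is large, since otherwise the bound is trivial for large $C$. All processes are considered up to time $\tau$. Let $\Pi(y)$ solve $J^{\mathsf T}\Pi+\Pi J=-\mathrm{Id}$. It is smooth and uniformly positive definite near $D$. Set
$$W=\sqrt n\,(u-h_\varepsilon(y)),\qquad U=W^{\mathsf T}\Pi(y)W.$$
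The fluctuation $W$ has order one. The main point will be that its conditional mean given the record is much smaller.

A fast reaction fixes $y$ and changes $W$ by $O(n^{-1/2})$. Slow reaction $r$ changes $y$ by $\zeta_r/n$ and $W$ by an amount that depends only on $y$:
$$\Delta_r(y)=n^{-1/2}\big(\chi_r-Dh_\varepsilon(y)\zeta_r\big)+O(n^{-3/2}).$$

**Step 1: truncation.** Let $\eta>0$ be small, and let $W^*$ be the radial projection of $W$ onto the ball of radius $\eta\sqrt n$. Modify the process in two ways:

- evaluate all rates at $z^*=(y,h_\varepsilon(y)+W^*/\sqrt n)$;
- between jumps, let $\dot W=\varepsilon^{-1}J(y)(W-W^*)$.

The modified and original processes can be coupled to agree until the first time $\sigma$ at which $|W|>\eta\sqrt n$. We work with the modified process and call the law of its record $P^*$.

For small $\eta$ and $\varepsilon_0$, the point $z^*$ stays in a compact set of positive states. For fixed $n,\varepsilon$, the rates and jumps are bounded and the flow has linear growth. Hence $\sup_{t\le\tau}|W_t|$ has all moments.

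Let $F(y,u)=b+\varepsilon g-\varepsilon Dh_\varepsilon(y)f$. The jumps contribute $\varepsilon^{-1}\big(\sqrt nF(z^*)+O(n^{-1/2})\big)$ to the drift of $W$. At $u=h_\varepsilon(y)$ we have $F=0$ by (1), and $\partial_uF=J+O(\varepsilon)$. The total drift of $W$ is therefore $\varepsilon^{-1}(JW+R)$, where
$$|R|\le C\left(\varepsilon|W^*|+n^{-1/2}|W^*|^2+n^{-1/2}\right)\tag{4}$$
and $C$ does not depend on $\eta$.

**Step 2: moments and exit probability.** Let $\mathcal L$ be the generator. By (4), $|R|\le C(\varepsilon+\eta)|W|+C$. The squared jumps of $W$ contribute $O(1/\varepsilon)$ to $\mathcal LU$, and the changes of $\Pi$ contribute $O(1+|W|^2)$. Fixing $\eta$ and $\varepsilon_0$ small gives
$$\mathcal LU\le\varepsilon^{-1}\left(C-\tfrac12|W|^2\right).\tag{5}$$

Let $\Gamma$ be the sum over reactions of the rate times the squared jump of $U$. Then
$$\Gamma\le C\varepsilon^{-1}(1+|W|^2)+C|W|^4/n.$$
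After decreasing $\varepsilon_0$ if necessary, $\mathcal LU^2=2U\mathcal LU+\Gamma\le\varepsilon^{-1}(C-c|W|^4)$. Dynkin's formula yields
$$\mathbb E\int_0^\tau|W_t|^4dt\le CT.\tag{6}$$

While $|W|\le\eta\sqrt n$, the flow vanishes, the jumps of $U$ are bounded, and $\Gamma\le C\varepsilon^{-1}(1+|W|^2)$. For a small fixed $\vartheta>0$ it follows that
$$\mathcal Le^{\vartheta U}\le e^{\vartheta U}(\vartheta\mathcal LU+C\vartheta^2\Gamma)\le\vartheta\varepsilon^{-1}e^{\vartheta U}\left(C-\tfrac14|W|^2\right)\le C/\varepsilon.$$
Stopping at $\sigma\wedge\tau$ gives
$$\|P-P^*\|\le\mathbb P(\sigma\le\tau)\le\left(e^{\vartheta U_0}+CT/\varepsilon\right)e^{-cn}.\tag{7}$$

**Step 3: the filter.** Let $\ell_r=n\lambda_r^n(z^*)$ and $\beta_r(y)=\partial_u\lambda_r(y,h_\varepsilon(y))$. Taylor's formula and the inequality $\sqrt n|W-W^*|\le|W|^2/\eta$ give
$$cn\le\ell_r\le Cn,\qquad|\ell_r-nA_r^\varepsilon(y)|\le C\sqrt n(1+|W|),\tag{8}$$
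$$\ell_r=nA_r^\varepsilon(y)+\sqrt n\,\beta_r(y)\cdot W+O(1+|W|^2).\tag{9}$$

A hat denotes conditional expectation given the record up to the current time. The record determines $Y$, and in its own filtration $N_r$ has intensity $\hat\ell_r$. The filtering equation for point-process observations [15, Ch. IV] is
$$d\hat W=\varepsilon^{-1}\big(J(Y)\hat W+\hat R\big)dt+\sum_rG_r\,(dN_r-\hat\ell_rdt),\qquad G_r=\Delta_r(Y)+\frac{\widehat{W\ell_r}-\hat W\hat\ell_r}{\hat\ell_r},$$
with $G_r$ evaluated at $t-$. Here $G_r$ is the jump of $\hat W$ prescribed by Bayes' rule when $r$ fires.

Put $\Theta=1+\widehat{|W|^4}$. Subtracting the observed quantity $nA_r^\varepsilon(Y)$ from $\ell_r$ does not change the conditional covariance in $G_r$. Thus (4), (8) and Jensen's inequality give
$$|G_r|^2\le C\Theta/n,\qquad|\hat R|^2\le C(\varepsilon^2+n^{-1})\Theta.$$

The drift of $\hat W^{\mathsf T}\Pi(Y)\hat W$ equals
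$$\varepsilon^{-1}\left(-|\hat W|^2+2\hat W^{\mathsf T}\Pi\hat R\right)+\sum_r\hat\ell_r\left[G_r^{\mathsf T}\Pi G_r+O\big(|\hat W+G_r|^2/n\big)\right].$$
It is therefore at most $\varepsilon^{-1}\left[-\tfrac12|\hat W|^2+C(\varepsilon+n^{-1})\Theta\right]$.

Since $\tau$ is a stopping time of the record, (6) gives $\mathbb E\int_0^\tau\Theta\,dt\le CT$. Integrating the drift inequality, we obtain
$$\mathbb E\int_0^\tau|\hat W_t|^2dt\le CT(\varepsilon+n^{-1}).\tag{10}$$

**Step 4: entropy.** By (9),
$$(\hat\ell_r-na_r(Y))^2\le C\big(n^2\delta^2+n|\hat W|^2+\Theta\big).$$
The likelihood formula for point processes [15, Ch. VI] and the inequality $x\log x-x+1\le(x-1)^2$ bound the relative entropy:
$$H(P^*|Q)=\mathbb E\int_0^\tau\sum_r\Big(\hat\ell_r\log\frac{\hat\ell_r}{na_r}-\hat\ell_r+na_r\Big)dt\le\mathbb E\int_0^\tau\sum_r\frac{(\hat\ell_r-na_r)^2}{na_r}\,dt.$$
By (10), this is at most $CT(n\delta^2+\varepsilon+n^{-1})$. Pinsker's inequality and (7) complete the proof. ∎

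**The initial layer.** Suppose instead that $Z_0\to(y_0,u_0)$, where $y_0$ is interior to $D$ and the fast equation carries $u_0$ to $m(y_0)$. Assume (2) and $\varepsilon\log n\to0$.

Given $\eta'>0$, Kurtz's law of large numbers on the fast time scale provides a fixed $S$ such that $|W_{\varepsilon S}|\le\eta'\sqrt n$ with probability tending to one. Restart the process at that time. For small $\eta'$, the right side of (7) tends to zero. Also, (5) gives $\mathbb E[U_t;t<\tau]\le U_0e^{-ct/\varepsilon}+C$.

Hence $W$ is tight at time $C\varepsilon\log n$, and $Y$ has moved by $o(1)$ in probability. By the Markov property, Theorem 1 applies from that time on, outside an event whose probability can be made arbitrarily small by increasing $L$.

## 4. Proof of Theorem 2

Let $Q'$ be the law of the reduced record with rate law $A^\varepsilon$. Theorem 1 gives $\|P-Q'\|\to0$, so it suffices to compare $Q'$ with $Q$.

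Under both laws the rates converge uniformly to the Lipschitz function $A^0$, and the martingale part of $Y$ tends to zero. By Gronwall's inequality, $Y\to\bar y$ uniformly in probability, and $\tau=T$ with probability tending to one. Define
$$S_n=n^{-1/2}\sum_r\int_0^\tau\frac{e_r}{A_r^0}(Y_{t-})\big(dN_r-nA_r^\varepsilon(Y_t)\,dt\big).$$
Under $Q'$, this is the terminal value of a martingale with jumps $O(n^{-1/2})$ and bracket tending to $I$. The martingale central limit theorem gives $S_n\Rightarrow\mathcal N(0,I)$.

If $\theta=\infty$, then under $Q$,
$$S_n=O_{\mathbb P}(1)+\sqrt n\,\delta_n(I+o_{\mathbb P}(1))\to\infty.$$
Hence $\|Q-Q'\|\to1$.

If $\theta<\infty$, put $x_r=a_r/A_r^\varepsilon-1=n^{-1/2}(\theta e_r/A_r^0+o(1))$. Under $Q'$,
$$\log\frac{dQ}{dQ'}=\sum_r\int_0^\tau\big(\log(1+x_r)\,dN_r-nA_r^\varepsilon x_r\,dt\big)=\theta S_n-\tfrac12\theta^2I+o_{\mathbb P}(1).$$
Since $\|Q-Q'\|=\mathbb E_{Q'}(1-dQ/dQ')_+$, its limit is
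$$\mathbb E\big(1-e^{\theta\sqrt I\,\mathcal N(0,1)-\theta^2I/2}\big)_+=2\Phi(\theta\sqrt I/2)-1.\qquad∎$$

## 5. Proof of Theorem 3

Here $\ell_r=n\lambda_r^n(Z)$, without truncation.

**An auxiliary process.** Let slow reaction $r$ fire at rate $na_r(Y)$, and let the fast reactions run as in the full model. If a slow reaction fires without its reactants, send $u$ to a cemetery state and let the record continue. Call this law $\tilde Q$. Its record has law $Q$. Given the record, the state evolves as the fast chain with prescribed extra jumps.

The law $\tilde P$ of the whole original path up to $\tau$ has density
$$\mathcal E=\exp\sum_r\Big(\int_0^\tau\log\frac{\ell_r}{na_r}\,dN_r-\int_0^\tau(\ell_r-na_r)\,dt\Big)$$
with respect to $\tilde Q$. Put $d(z)=|u-m(y)|$. On $\mathcal K$,
$$|\ell_r-na_r|\le Cn\,(d(Z)+o(1)).\tag{11}$$

**Blocks.** Let $\varphi_s$ be the flow of $\dot y=0$, $\dot u=b$. The Lyapunov function $(u-m)^{\mathsf T}\Pi(u-m)$ shows that $d(\varphi_sz)\le C_0e^{-cs}d(z)$ when $d(z)$ is small. By (G), continuous dependence and compactness, $d(\varphi_sz)\to0$ uniformly on $\mathcal K$.

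Let $\beta>0$ be small, to be fixed below. Choose $S$ so that for all $z\in\mathcal K$,
$$d(\varphi_Sz)\le\beta,\qquad\frac1S\int_0^Sd(\varphi_sz)\,ds\le\beta.$$
Cover $[0,T]$ by $n_b=\lceil T/(\varepsilon S)\rceil$ consecutive blocks of length $\varepsilon S$. For a constant $\kappa>0$, call a block starting at $t_0$ *bad* if it contains a time $t<\tau$, before any visit to the cemetery, such that:

- at most $\kappa n$ slow reactions occur in $(t_0,t]$; and
- $|d(Z_t)-d(\varphi_{(t-t_0)/\varepsilon}Z_{t_0})|>\beta$.

Under the first condition,
$$Z_t=Z_{t_0}+\varepsilon^{-1}\int_{t_0}^t(0,b(Z_s))\,ds+\mathcal M_t+O(\kappa+S/n).$$
Here $\mathcal M$ is the compensated sum of the fast jumps. It is a martingale under both $\tilde P$ and $\tilde Q(\cdot\,|\,\text{record})$, with jumps $O(1/n)$ and bracket $O(S/n)$. Take $\kappa=\kappa(\beta,S)$ small. By the inequalities of Gronwall and Bernstein, under either law a block is bad with conditional probability at most $C_1e^{-c_1n}$ given the past.

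Call a record *regular* if each block contains at most $\kappa n$ firings and there are at most $L'n$ firings in total. The slow intensities are at most $Cn$. So under both $P$ and $Q$, irregular records have probability at most
$$n_b(C\varepsilon S/\kappa)^{\kappa n}+\mathbb P(\mathrm{Poisson}(CnT)>L'n)\le e^{-(\Lambda+1)n}$$
for large $n$, provided $L'$ is large. The choice of $L'$ does not depend on $\beta$.

**Second inequality.** Condition $\tilde Q$ on a regular record. By (2), with probability at least $1-n_bC_1e^{-c_1n}\ge1/2$ no block is bad.

On that event, induction gives $d(Z)\le2\beta$ at the start of each block and $d(Z)\le(2C_0+1)\beta$ throughout. All reactants are then present, so the cemetery is not reached. By (11), for small $\beta$ and large $n$,
$$|\log\mathcal E|\le C\beta(L'+T)n\le\gamma n/2.$$
Hence $P(B)\ge\frac12e^{-\gamma n/2}Q(B\cap\{\text{regular}\})$, which gives the second inequality.

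**First inequality.** Under $\tilde P$, the probability that more than $\beta n_b$ blocks are bad is at most
$$2^{n_b}(C_1e^{-c_1n})^{\beta n_b}\le e^{-(\Lambda+1)n}$$
for large $n$, because $n_b\to\infty$. Outside this event, and for a regular record, (11) gives
$$\int_0^\tau\sum_r|\ell_r-na_r|\,dt\le C\beta n,\tag{12}$$
with $C$ independent of $\beta$.

For $q\ge1$ put
$$\psi_r=\ell_r\big((\ell_r/na_r)^q-1\big)-q(\ell_r-na_r)\le C_q|\ell_r-na_r|.$$
The variable $\mathcal E^q\exp(-\int_0^\tau\sum_r\psi_r\,dt)$ is the terminal value of an exponential $\tilde P$-supermartingale starting at 1. Therefore
$$\tilde P\big(\mathcal E>e^{\gamma n}\text{ and (12) holds}\big)\le\exp\big((CC_q\beta-q\gamma)n\big).$$
Choose $q$ with $q\gamma\ge\Lambda+2$, and then $\beta$ with $CC_q\beta\le1$. We obtain $P(B)\le e^{\gamma n}Q(B)+3e^{-(\Lambda+1)n}$. ∎

## 6. Proof of Theorem 4

We use the notation of Section 2.2. At low copy numbers we cannot linearise. Instead we bound the whole filter above and below in the likelihood-ratio order.

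### 6.1 Equilibrium means

For real $x$ let $[x]_c=\prod_{0\le i<c}(x-i)_+$. Let $\mu(v,x,K')$ be the mean of the distribution $\pi(c)\propto\binom vc[x]_cK'^{-c}$. This distribution is characterised by
$$(c+1)\pi(c+1)=\frac{(v-c)_+(x-c)_+}{K'}\,\pi(c).\tag{13}$$

Suppose a distribution $\rho$ satisfies (13) with $\ge$. Then $\rho/\pi$ is nondecreasing on the support of $\pi$, and any other mass of $\rho$ lies to the right. So $\rho$ is stochastically larger than $\pi$. Likewise, with $\le$ it is stochastically smaller. In particular, $\mu$ is nondecreasing in $x$ and nonincreasing in $K'$.

**Lemma 5.** For $v\ge1$ and $\xi\ge0$,
$$\mu(v,M-\xi,K_M)\ge(1-p)(1-\xi/M)\,m_v.$$

*Proof.* We may assume $\xi<M$. Let $\mathcal Z(v,x)=\sum_c\binom vc[x]_cK'^{-c}$. For $x>0$,
$$\mu(v,x,K')=\frac{vx}{K'}\,\frac{\mathcal Z(v-1,x-1)}{\mathcal Z(v,x)},\qquad s:=v-\mu(v,x-1,K')=\frac{v\,\mathcal Z(v-1,x-1)}{\mathcal Z(v,x-1)}.$$
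Since $x\le(x-c)_++c$, we have $[x]_c\le[x-1]_c+c[x-1]_{c-1}$, with equality for integer $x$. Summing over $c$,
$$\mathcal Z(v,x)\le\mathcal Z(v,x-1)+(v/K')\mathcal Z(v-1,x-1).$$
Hence $\mu(v,x,K')\ge xs/(K'+s)$, again with equality for integer $x$.

Replacing $(x,K')=(M,K)$ by $(M-\xi,K_M)$ can only increase $s$. Finally, $(K+s)/(K_M+s)\ge K/K_M=1-p$. ∎

### 6.2 A pathwise bound on the filter

Let $t_1<t_2<\cdots$ be the product formation times. Let $\rho_t$ be the unnormalised conditional law of $C_t$ given the record. Write
$$v=V_t,\qquad b(c)=k_1(v-c)_+(M-c)_+,\qquad\sigma(c)=(c+1)\rho(c+1).$$
Between product formations,
$$\dot\rho(c)=b(c-1)\rho(c-1)-(b(c)+kc)\rho(c)+k_{-1}\sigma(c),\tag{14}$$
with $\rho(-1)=0$. At a product formation, $\rho$ is replaced by $\sigma$ and $v$ by $v-1$. Define
$$\xi_t=\sum_{t_i\le t}e^{-k(t-t_i)}.$$

**Lemma 6.** For all $t$ and $c$,
$$\frac{(v-c)_+(M-\xi_t-c)_+}{K_M}\,\rho(c)\le\sigma(c)\le\frac{(v-c)_+(M-c)_+}{K}\,\rho(c).$$

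*Proof.* Both inequalities hold at time 0. Let $r(c)$ be either coefficient of $\rho(c)$, and put $w(c)=\sigma(c)-r(c)\rho(c)$.

At a product formation, an inequality with coefficient $r(c)$ becomes the same inequality with coefficient $r(c+1)$. For the lower bound this is exactly the change $(v,\xi)\to(v-1,\xi+1)$. For the upper bound it is the change $(v,M)\to(v-1,M-1)$, which is stronger than required.

Between product formations, consider first an index with $r(c)=0$. Then $w(c)=\sigma(c)$, which is nonnegative, and is zero for the upper coefficient. If $r(c)>0$, substitution in (14) gives
$$\dot w(c)=k_{-1}(c+1)w(c+1)+\frac{r(c)b(c-1)}{r(c-1)}w(c-1)+d(c)w(c)+r(c)\rho(c)E(c).\tag{15}$$
Here $d(c)=-b(c+1)-k(c+1)+k_{-1}(r(c+1)-r(c))$, and
$$\begin{aligned}E(c)={}&(c+1)\frac{b(c)}{r(c)}-c\,\frac{b(c-1)}{r(c-1)}-k-\frac{\dot r(c)}{r(c)}\\&+[b(c)-k_{-1}r(c)]-[b(c+1)-k_{-1}r(c+1)].\end{aligned}$$
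Terms with index $c-1$ are omitted when $c=0$.

Since $r$ is nonincreasing in $c$, the linear system (15) has bounded coefficients, and its off-diagonal coefficients are nonnegative. It therefore preserves $w\ge0$ if $E\ge0$, and $w\le0$ if $E\le0$. The set $\{c:r(c)>0\}$ changes only finitely often, so it remains to check the sign of $E$.

For the upper coefficient, $r=b/k_{-1}$ and $E=-k_2<0$.

For the lower coefficient, $b(c)/r(c)=k(M-c)/(M-c-\xi)$ is nondecreasing in $c$. Since $\dot\xi=-k\xi$, the first line of $E$ is at least
$$\frac{b(c)}{r(c)}-k-\frac{k\xi}{M-c-\xi}=0.$$
Also,
$$b(c)-k_{-1}r(c)=k_1(v-c)_+\big[(M-c)_+-(1-p)(M-c-\xi)_+\big]$$
is a product of nonnegative nonincreasing functions of $c$. So the second line of $E$ is nonnegative. ∎

### 6.3 The upper bound

Let $\hat C_t$ be the mean of the filter. While $V\ge1$, put $x_t=\hat C_{t-}/m_{V_{t-}}$. Lemmas 5 and 6 give
$$0\le1-x_t\le p+\xi_{t-}/M.\tag{16}$$

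The likelihood ratio $L_t$ of $P$ with respect to $Q$ up to time $t$ satisfies
$$dL_t=(x_t-1)L_{t-}\big(d(N-V_t)-k_2m_{V_t}dt\big).$$
We use an elementary form of the Hellinger-process bound [18, Ch. V]. Let $G(L)=(1-L)_+^2$. For $0\le x\le1$,
$$G(xL)-G(L)-G'(L)(x-1)L\le(1-x)^2.$$
Indeed, the left side is $(1-x)^2L^2$ when $L\le1$, and $(1-xL)_+^2$ when $L>1$.

Itô's formula therefore gives $\mathbb E_QG(L_t)\le\mathbb E_Q\sum_i(1-x_{t_i})^2$. The total variation distance up to time $t$ is $\mathbb E_Q(1-L_t)_+$. Applying Cauchy–Schwarz and letting $t\to\infty$,
$$\|P-Q\|^2\le\sum_{i=1}^N\mathbb E_Q(1-x_{t_i})^2.\tag{17}$$

Put $\alpha=pM$. Under $Q$ the gaps $t_{i+1}-t_i$ are independent exponentials with rates at most $k\alpha$. Thus
$$\mathbb E_Qe^{-jk(t_{i+1}-t_i)}\le\frac{\alpha}{\alpha+j},\qquad j=1,2.$$
We have $\xi_{t_1-}=0$ and $\xi_{t_{i+1}-}=(\xi_{t_i-}+1)e^{-k(t_{i+1}-t_i)}$. By induction,
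$$\mathbb E_Q\xi_{t_i-}\le\alpha,\qquad\mathbb E_Q\xi_{t_i-}^2\le\alpha^2+\alpha/2.$$
By (16), each term of (17) is at most $4p^2+p/(2M)$. This proves (3).

For the reduced chain using $K_M$, the ratio of its rates to those of $Q$ lies in $[1-p,1]$ by Section 6.1. So (17) bounds its distance from $Q$ by $p\sqrt N$.

If $C_0=0$, Lemma 6 holds with $\xi_t+Me^{-kt}$ in place of $\xi_t$. Since $\sum_i\mathbb E_Qe^{-2kt_i}\le\alpha/2$, Minkowski's inequality gives the extra term $\sqrt{pM/2}$.

### 6.4 Necessity

Assume $\sup_{k_1}\|P-Q\|\to0$. Let $\tau_v$ be the holding time of $V$ at $v$.

**The condition $Np^2\to0$.** Let $k_1\to0$ with the other parameters fixed. On the time scale $1/k_1$, bound periods vanish, and each binding yields a product with probability $p$. So under $P$ the variables $k_1\tau_v$ converge in law to independent exponentials with rates $vMp$.

Under $Q$ the limiting rates are $vMp/(1-p)$, since $m_v\sim vM/K$. The statistic $k_1Mp\sum_vv\tau_v$ thus converges to a Gamma$(N,1)$ variable $\Gamma_N$ under $P$, and to $(1-p)\Gamma_N$ under $Q$.

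The Kolmogorov distance between these two limits must tend to zero. This forces $p\sqrt N\to0$, directly when $N$ is bounded and by the central limit theorem when $N\to\infty$.

**The condition $Np/M\to0$.** Suppose $Np/M\ge c_0>0$ along a subsequence. Since $Np^2\to0$, we have $pM\to0$ and $M/N\to0$. Choose $k_1$ so that $K=N$, and consider $N/2\le v<N$.

Run two binding chains without catalysis, each with $v$ substrates: $C^\circ$ with $M$ enzymes and $C'$ with $M-1$. Start both at the same sample of $\pi_{v,M-1}$, and couple them monotonically so that $C^\circ\ge C'$. The chain $C'$ is stationary. For $\Delta(t)=\mathbb E(C^\circ_t-C_t')$,
$$\dot\Delta=k_1\mathbb E\big[(v-C')-(C^\circ-C')(v+M-C^\circ-C'+K)\big].$$
Hence
$$k_1(v-M)-k_1(v+M+K)\Delta\le\dot\Delta\le k_1v\le k.$$
Letting $t\to\infty$, the lower bound gives
$$m_v-\mathbb EC'\ge\frac{v-M}{v+M+N}\ge\frac14$$
far enough along the subsequence. The upper bound then gives $\mathbb EC_t^\circ\le m_v-1/8$ for $t\le1/(8k)$.

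By the proof of Lemma 6, the filter just after $V$ enters $v$ is stochastically smaller than $\pi_{v,M-1}$. Until the next product formation, $C$ evolves as the binding chain killed at rate $k_2C$. Monotonicity of birth–death chains and Jensen's inequality yield
$$P\big(\tau_v\le\tfrac1{8k}\,\big|\,\text{earlier holding times}\big)\le q_v':=1-e^{-p(m_v-1/8)/8}.$$
Under $Q$ this probability is $q_v=1-e^{-pm_v/8}$. We have $q_v\le pM\to0$ and $q_v-q'_v\ge c_1p$ for a constant $c_1>0$.

Count the $v\in[N/2,N)$ for which $\tau_v\le1/(8k)$. Under $Q$ the count is a sum of independent Bernoulli$(q_v)$ variables. Under $P$ it is stochastically smaller than a sum of independent Bernoulli$(q_v')$ variables.

A sum of independent Bernoulli variables is within its largest parameter, in total variation, of the Poisson law with the same mean [19]. The two Poisson means $\lambda=\sum q_v$ and $\lambda'=\sum q_v'$ satisfy, for a constant $c_2>0$,
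$$\lambda-\lambda'\ge c_2Np\ge c_2c_0,\qquad\frac{\lambda-\lambda'}{\sqrt\lambda}\ge c_2\sqrt{Np/M}\ge c_2\sqrt{c_0}.$$
Their distribution functions therefore stay a positive distance apart. This is seen at zero when $\lambda$ is bounded, and follows from the central limit theorem when $\lambda\to\infty$. A threshold test on the count thus keeps $\|P-Q\|$ bounded away from zero, a contradiction. ∎

## References

1. A. Ganguly, W. R. KhudaBukhsh, *Asymptotic analysis of the total quasi-steady state approximation for the Michaelis–Menten enzyme kinetic reactions*, arXiv:2503.20145.
2. H.-W. Kang, T. G. Kurtz, Ann. Appl. Probab. 23 (2013), 529–583; H.-W. Kang, T. G. Kurtz, L. Popovic, Ann. Appl. Probab. 24 (2014), 721–759.
3. T. Enger, P. Pfaffelhuber, *A unified framework for limit results in chemical reaction networks on multiple time-scales*, arXiv:2111.15396.
4. L. Popovic, *Large deviations of Markov chains with multiple time-scales*, arXiv:1709.09275.
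5. B. Hilder, U. Sharma, *Quantitative coarse-graining of Markov chains*, arXiv:2201.10256.
6. C. Hartmann, L. Neureither, U. Sharma, *Coarse-graining of non-reversible stochastic differential equations*, arXiv:1911.06081.
7. D. Barik et al., *Stochastic simulation of enzyme-catalyzed reactions with disparate timescales*, Biophys. J. 95 (2008), 3563–3574.
8. Y. Cao, D. T. Gillespie, L. R. Petzold, *Accelerated stochastic simulation of the stiff enzyme-substrate reaction*, J. Chem. Phys. 123 (2005), 144917.
9. P. Thomas, A. V. Straube, R. Grima, J. Chem. Phys. 135 (2011), 181103.
10. J. K. Kim, K. Josić, M. R. Bennett, BMC Syst. Biol. 9 (2015), 87.
11. Y. M. Song, K. Lee, J. K. Kim, *Validity of the total quasi-steady-state approximation in stochastic biochemical reaction networks*, arXiv:2503.00776.
12. J. Eilertsen, W. Stroberg, *Timescale disparity and the reduction of the chemical master equation*, arXiv:2608.00154.
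13. C. Zechner, H. Koeppl, *Uncoupled analysis of stochastic reaction networks in fluctuating environments*, PLoS Comput. Biol. 10 (2014); L. Bronstein, H. Koeppl, *Marginal process framework*, Phys. Rev. E 97 (2018).
14. N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations 31 (1979), 53–98.
15. P. Brémaud, *Point Processes and Queues*, Springer, 1981.
16. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
17. F. Horn, R. Jackson, *General mass action kinetics*, Arch. Rational Mech. Anal. 47 (1972), 81–116.
18. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
19. A. D. Barbour, P. Hall, *On the rate of Poisson convergence*, Math. Proc. Cambridge Philos. Soc. 95 (1984), 473–480.
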